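\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\diag}{diag}

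\title{Stable birational classification of norm one tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when the norm one tori of two finite separable field extensions, or of two finite \'etale algebras, are stably birationally equivalent. The degrees, the Galois group and the base field are arbitrary. The criterion compares the fixed points of subgroups of prime power order with those of a virtual real representation.
\end{abstract}

\maketitle

\section{Introduction}\label{seInt}

Fix a finite Galois extension $L/k$ with group $G$. A nonzero finite \'etale $k$-algebra $K$ split by $L$ corresponds to the nonempty finite $G$-set $X=\Hom_k(K,L)$, and $K$ is a field exactly when $X$ is transitive. Its norm one torus $T_X=R^{(1)}_{K/k}(\bG_m)$ has cocharacter lattice $I_X=\Ker(\bZ[X]\to\bZ)$. Its character lattice is the dual $J_X=I_X^\circ$, the Chevalley module.

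Two $k$-tori are {\it stably birationally equivalent}, written $T\approx T'$, if they become $k$-birational after multiplication by affine spaces. A torus $T$ is {\it stably $k$-rational} if $T\approx 1$. It is {\it retract $k$-rational} if its identity map factors rationally through an affine space.

Stable and retract rationality of $T_X$ were studied by Endo and Miyata \cite{EM75}, Colliot-Th\'el\`ene and Sansuc \cite{CTS77}, \cite{CTS87}, Endo \cite{End11} and Hoshi and Yamasaki \cite{HY21}. Hasegawa, Hoshi and Yamasaki \cite[Theorems 1.1 and 1.2]{HHY20} decided both properties for fields of degree $2^e$, $10$, $12$, $14$ and $15$. Hasegawa, Kanai and Oki \cite{HKO1} decided them for \'etale algebras with $G$ nilpotent; see \cite{HKO2} and \cite{FHY} for further cases. The finer problem of deciding when $T\approx T'$ was solved for tori of dimensions $3$ and $4$ by Hoshi and Yamasaki \cite{HY}, with the help of a computer.

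We solve this finer problem for all norm one tori. Write $G_p$ for a Sylow $p$-subgroup of $G$, and count $C_2\times C_2$ as a dihedral group. For $R$-sets, $Z\equiv Z'$ means that there are $R$-maps in both directions, i.e. that the same subgroups of $R$ have fixed points on $Z$ and on $Z'$.

\begin{definition}\label{defType}
Let $R\leq G$ have prime power order. With respect to $X$, the group $R$ is\\
{\rm (i)} {\it fixed} if $X^R\neq\emptyset$;\\
{\rm (ii)} {\it of cyclic type} if $X|_R\equiv R/R_0$, where $R_0\lhd R$ and $R/R_0\neq1$ is cyclic;\\
{\rm (iii)} {\it of polygon type} if $X|_R\equiv D/\langle s\rangle\sqcup D/\langle t\rangle$, where $D$ is a dihedral quotient of $R$ of order at least $4$, generated by the involutions $s,t$.\\
In these cases $R$ is {\it tame}; otherwise it is {\it wild}. Put
\[
h_X(R)=\begin{cases}0&\text{if $R$ is fixed},\\ 2&\text{if $R$ is of cyclic type},\\ 1&\text{otherwise}.\end{cases}
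\]
We call $X$ {\it exceptional} if $X|_{G_2}\equiv Z$ for a transitive $G_2$-set $Z$ on which $G_2$ induces a dihedral group of order at least $4$.
\end{definition}

Subgroups of tame groups are tame. For a virtual real representation $V=U-U'$ of $G$, put $\dim V^R=\dim U^R-\dim U'^R$. Let $\det V^R:N_G(R)\to\{\pm1\}$ be the quotient of the determinants of $U^R$ and $U'^R$. The next two theorems form the main result.

\begin{theorem}\label{thmain1}
Let $X$ and $Y$ be nonempty finite $G$-sets which are not exceptional. Then $T_X\approx T_Y$ if and only if the following hold:\\
{\rm (a)} $X$ and $Y$ have the same wild subgroups;\\
{\rm (b)} there is a virtual real representation $V$ of $G$ with
\[
\dim V^R=h_Y(R)-h_X(R)
\]
for every subgroup $R$ of prime power order;\\
{\rm (c)} $\det V^R=1$ for every wild subgroup $R$ of odd order.

Given {\rm (a)} and {\rm (b)}, condition {\rm (c)} does not depend on the choice of $V$.
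\end{theorem}

\begin{theorem}\label{thmain2}
Let $X^\sharp$ be the $G$-set of subsets of $X$ with one or two elements. If $X$ is exceptional, then $X^\sharp$ is not exceptional and $T_X\approx T_{X^\sharp}$.
\end{theorem}

By a theorem of Bauer (Theorem \ref{thBauer}), condition (b) is equivalent to the following conditions on $f=h_Y-h_X$. In (B1) and (B2), $N\lhd S$ are $p$-subgroups of $G$.
\begin{itemize}
\item[(B1)] If $S/N\simeq C_p\times C_p$, then $f(N)-f(S)=\sum_{N<Q<S}(f(Q)-f(S))$.
\item[(B2)] If $S/N\simeq C_4$ (resp. $Q_8$) and $Q/N$ is its subgroup of order $2$, then $f(N)-f(Q)$ is divisible by $2$ (resp. $4$).
\item[(B3)] For odd $p$, $f$ is even on $p$-subgroups, and for each cyclic $p$-subgroup $C\neq1$ the order of the image of $N_G(C)$ in $\Aut(C/C^p)$ divides $f(C)-f(C^p)$.
\end{itemize}

The criterion is simplest in the following two situations.

\begin{theorem}\label{thmain3}
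Let $X$ and $Y$ correspond to fields whose degrees are powers of $2$. Then $T_X\approx T_Y$ over $k$ if and only if $T_X\approx T_Y$ over $L^{G_2}$. After an exceptional set is replaced as in Theorem \ref{thmain2}, this holds if and only if {\rm (a)}, {\rm (B1)} and {\rm (B2)} hold for the subgroups of $G_2$.
\end{theorem}

By \cite{HKO1}, $T_X$ is retract $k$-rational if and only if all Sylow subgroups are tame (see Theorem \ref{thHKO}). In that case, let $\pi(X)$ be the set of odd primes $p$ such that $R=G_p$ is of cyclic type and the action of $N_G(R)$ on $R/R_0$ is not by $\pm1$.

\begin{theorem}\label{thmain4}
Suppose that $T_X$ and $T_Y$ are retract $k$-rational. Then $T_X\approx T_Y$ if and only if $\pi(X)=\pi(Y)$ and $X|_{G_p}\equiv Y|_{G_p}$ for all $p\in\pi(X)$.
\end{theorem}

\begin{remark}
Stable rationality is the case where $Y$ is a point. For a field of degree $2^e$, the group $G_2$ is transitive and $\pi(X)$ is empty. So $T_X$ is stably rational if $G_2$ acts through a cyclic group, and is not retract rational otherwise, as in \cite[Theorem 1.1]{HHY20}. Theorem \ref{thmain3} sorts the tori of the second kind into stable birational classes, and different fields can share a class (Example \ref{ex8}). Our results concern stable equivalence only. We do not decide when two norm one tori are birational.
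\end{remark}

Section \ref{sePre} contains the preliminaries. Section \ref{seSuf} proves that (a), (b), (c) are sufficient, Section \ref{seExc} proves Theorem \ref{thmain2}, and Section \ref{seNec} proves necessity. Section \ref{seApp} deduces Theorems \ref{thmain3} and \ref{thmain4} and gives examples.

Several of the tools come from transformation groups and modular representation theory. Conditions (B1) and (B2) are those of Borel and Smith, and Bouc and Yal\c{c}\i n \cite{BY07} connected them with the modules $I_X\otimes\bF_p$ through the Dade group. The degrees in which the Brauer quotients of a complex have homology are Miller's h-marks \cite{Mil}. The use of Brauer quotients to shorten a complex goes back to Bouc \cite{Bou98}.

\section{Preliminaries: flabby lattices and Brauer quotients}\label{sePre}

A $G$-lattice $E$ is {\it flabby} if $H^1(U,E^\circ)=0$ for all $U\leq G$. Equivalently, $\Ext^1_G(E,P)=0$ for all permutation lattices $P$. Two lattices are {\it similar} if they become isomorphic after permutation lattices are added. We use two standard facts (see \cite{CTS77}, \cite[Section 2]{EK17}). First, every lattice is a quotient of a flabby lattice by a permutation lattice. Second, $T_X\approx T_Y$ if and only if some lattice maps onto both $I_X$ and $I_Y$ with permutation kernels.

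Retract rationality of a torus is a stable birational invariant, and it can be tested over the fixed fields of the Sylow subgroups. The following theorem is stated in \cite{HKO1} after removal of each orbit that maps to another one; this does not change the stable birational class.

\begin{theorem}[{Hasegawa, Kanai and Oki \cite[Theorems 1.2 and 1.3]{HKO1}}]\label{thHKO}
For a $p$-subgroup $R$, the torus $T_X$ is retract rational over $L^R$ if and only if $R$ is tame.
\end{theorem}

\begin{lemma}\label{lemCancel}
The monoid of similarity classes of $G$-lattices is cancellative.
\end{lemma}
\begin{proof}
Suppose that $A\oplus Z\simeq A'\oplus Z$. Then $A$ and $A'$ lie in one genus. By Roiter's theorem \cite[(31.28)]{CR}, $A\oplus\bZ G\simeq A'\oplus\mathfrak{a}$ for a projective ideal $\mathfrak{a}$. Hence $\mathfrak{a}\oplus A'\oplus Z\simeq\bZ G\oplus A'\oplus Z$, so $\mathfrak{a}$ becomes stably free over a maximal order. By Oliver \cite[Theorem 5]{Oli77} (see also \cite[Section 2]{EK17}), such an ideal satisfies $\mathfrak{a}\oplus P\simeq\bZ G\oplus P$ with $P$ permutation. Thus $A$ and $A'$ are similar.
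\end{proof}

We compute in the group of differences of this monoid. The Burnside ring acts on it, with $[G/S]x=\Ind_S^G\Res_Sx$. All complexes are bounded, and homotopy equivalent complexes have the same Euler characteristic in this group.

Call a complex $A_2\to A_1\to A_0$ {\it admissible} if $A_0,A_2$ are permutation, $A_1$ is flabby, and its only homology is the trivial module $\bZ$ in degree $0$. We use the same word over $\bZ_p$. Choose an admissible complex
\[
\cA_X=[P_X\to E_X\to\bZ[X]]
\]
in which $E_X$ maps onto $I_X$. Let $\widetilde{\cA}_X$ be the augmented complex.

\begin{lemma}\label{lemComp}
{\rm (i)} For admissible complexes, a map $A_0\to A_0'$ compatible with the augmentations extends to a chain map. Chain maps that agree on $H_0$ are homotopic.\\
{\rm (ii)} A chain map of complexes of $G$-lattices is a homotopy equivalence if it is one over $\bZ_p[G_p]$ for every prime $p$.\\
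{\rm (iii)} The class $e_X=[E_X]$ depends only on the fixed subgroups of prime power order. We have $T_X\approx T_Y$ if and only if $e_X=e_Y$, and then we may choose $E_X=E_Y$.
\end{lemma}
\begin{proof}
(i) All the required liftings exist because $\Ext^1_G(A_i,A_2')=0$.

(ii) The homotopy classes of endomorphisms of the cone form a finitely generated group. Its formation commutes with $\otimes\bZ_p$, and restriction to $G_p$ is then injective by the transfer. So the group is zero.

(iii) For the first claim, apply (i) and (ii) to $X\to X\sqcup X'\leftarrow X'$. If $e_X=e_Y$, we get $E_X=E_Y$ by adding permutation lattices, so $T_X\approx T_Y$. Conversely, let $A$ map onto $I_X$ and $I_Y$ with permutation kernels. Write $A$ as a quotient of a flabby lattice $E$ by a permutation lattice. Extensions of permutation lattices split, so $E$ serves as both $E_X$ and $E_Y$.
\end{proof}

Let $\Xi_X(U)$ be the group of characters $U\to\bQ/\bZ$ that vanish on every element with a fixed point on $X$. It equals $H^1(U,J_X)=\Ext^1_U(I_X,\bZ)$, so we have an exact sequence
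\begin{equation}\label{eqXi}
\Hom_U(E_X,\bZ)\to\Hom_U(P_X,\bZ)\to\Xi_X(U)\to0.
\end{equation}

For a $p$-subgroup $R$, the {\it Brauer quotient} $A(R)$ of a lattice $A$ is the quotient of $A^R$ by $pA^R$ and the traces from the proper subgroups of $R$ \cite{Bro85}. It is a module for $N_G(R)/R$ over $\bF=\bF_p$, and $\bZ[Z](R)=\bF[Z^R]$. On lattices that are permutation over $\bZ_p[R]$, this functor commutes with tensor products and duals.

For tame $R$, define $\theta_X(R):N_G(R)\to\bF^\times$ to be the action on $(R/R_0)\otimes\bF$ if $R$ is of cyclic type, and to be trivial otherwise.

\begin{lemma}\label{lemTame}
Let $R$ be tame. Then $E_X$ is permutation over $\bZ_p[R]$. The homology of $\cA_X(R)$ is one-dimensional, lies in degree $h_X(R)$, and affords $\theta_X(R)$. If $h_X(R)=2$, then \eqref{eqXi} identifies its dual with $\Xi_X(R)\otimes\bF$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemComp} (i), $\cA_X|_R$ is homotopy equivalent to one of
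\[
\bZ,\qquad [\bZ\to\bZ[C]\xrightarrow{c-1}\bZ[C]],\qquad
[\bZ[D/\langle st\rangle]\to\bZ[D]\oplus\bZ\to\bZ[Z]].
\]
Here $C=\langle c\rangle=R/R_0$ and $Z=D/\langle s\rangle\sqcup D/\langle t\rangle$. The map $\bZ[D]\to\bZ[Z]$ is the boundary map $g\mapsto g\langle s\rangle-g\langle t\rangle$ of a cycle. The element $1\in\bZ$ has the same image as $\rho=\sum_{g\in\langle st\rangle}g$, and the kernel has the basis $(\rho,-1),(s\rho,-1)$.

This gives the first claim, and the dimension and degree of the homology. If $h_X(R)=2$, the dual of the homology is the cokernel of $E_X^\circ(R)\to P_X^\circ(R)$. By \eqref{eqXi} it is a quotient of the cyclic group $\Xi_X(R)=\Hom(R/R_0,\bQ/\bZ)$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{lemTheta}
Assume {\rm (a)}, and that $\theta_X^2=\theta_Y^2$ for all tame subgroups. If $R$ is tame and $\theta_X(R)^2\neq1$, then $X|_R\equiv Y|_R$.
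\end{lemma}
\begin{proof}
We have $X|_R\equiv R/R_0$ and $Y|_R\equiv R/R_0'$, with $R_0,R_0'$ normal in $N_G(R)$. If $R_0'\not\leq R_0$, then $\theta_X(R_0')$ restricts to $\theta_X(R)$ on $N_G(R)$, while $\theta_Y(R_0')=1$. This is impossible. By symmetry, $R_0=R_0'$.
\end{proof}

\begin{theorem}[{Bauer \cite{Bau89}; see also \cite{RY18}}]\label{thBauer}
Let $f$ be a conjugation invariant integer function on the subgroups of prime power order, with $f(1)=0$. There is a virtual real representation $V$ with $\dim V^R=f(R)$ for all such $R$ if and only if {\rm (B1)}, {\rm (B2)} and {\rm (B3)} hold.
\end{theorem}
\begin{proof}
We include a proof of sufficiency in this form. We may assume that $f$ vanishes outside the $p$-subgroups. By \cite[III.5.4]{tD87}, $f$ is realized on $G_p$ by a virtual real representation $U$. The mean of its character over the generators of a cyclic subgroup $C\neq1$ is
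\[
\mu(C)=f(C)+\frac{f(C)-f(C^p)}{p-1}.
\]
A virtual real representation of $G$ therefore realizes $nf$ if its character vanishes on $p'$-elements and has the means $n\mu(C)$. It suffices to achieve this once with $p\nmid n$ and once with $n$ a power of $p$.

The means of $\Ind_{G_p}^GU$ are $|(G/G_p)^C|\,\mu(C)$, and the first factors are prime to $p$. Multiplying by a suitable integral polynomial in $\bR[G/G_p]$ gives the first case.

For the second, take $C$ up to conjugacy and a complex character $\lambda$ of $C$ of order $p$. Let $A\leq\bF^\times$ be generated by $-1$ and the image of $N_G(C)$. Define a class function by
\[
\psi(g)=f(C)-\frac{f(C)-f(C^p)}{|A|}\sum_{a\in A}\lambda(g_p)^a
\]
if the $p$-part $g_p$ generates $C$, and by $\psi(g)=0$ if $g_p=1$. Its means are $\mu(C)$. Its values are real algebraic integers by (B3), and they are compatible with the Galois action. So $|G_p|\psi$ is a virtual character of $G_p$, and of $G$ by Brauer's characterization. For $p=2$, its double comes from a virtual real representation. For odd $p$, its restriction to any $\bR$-elementary subgroup is inflated from a $p$-group or a dihedral group, so is defined over $\bR$. Then $|G_p|\psi$ is defined over $\bR$ by the Witt--Berman theorem.
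\end{proof}

\section{Proof of Theorem \ref{thmain1}: sufficiency}\label{seSuf}

In this section $X$ and $Y$ may be exceptional. Let $\cO$ be a finite unramified extension of $\bZ_p$. A complex over $\cO$ is {\it minimal} if it has no nonzero contractible summand.

\begin{lemma}\label{lemMin}
Let $R\leq S$ be $p$-groups, and let $\cB$ be a minimal complex of $\cO[S]$-lattices that are permutation over $R$. Let $\nu$ be the norm element of $N_S(R)/R$. Then $d\nu=0$ on $\cB(R)$. In particular, if $\cO[S/R]$ is a summand of $\cB_i$, then $\cB_i(R)\to\cB_{i-1}(R)$ is not injective and $\cB_{i+1}(R)\to\cB_i(R)$ is not surjective.
\end{lemma}
\begin{proof}
Otherwise there are $a\in\cB_i^R$ and $\lambda\in\Hom_R(\cB_{i-1},\cO)$ with $\lambda(d\nu a)$ a unit. They define $S$-maps $\alpha:\cO[S/R]\to\cB_i$ and $\beta:\cB_{i-1}\to\cO[S/R]$. On the Brauer quotient at $R$, the map $\beta d\alpha$ is nonzero on the socle, hence bijective. The endomorphism ring of $\cO[S/R]$ is local, so $\beta d\alpha$ is an automorphism. This splits off a contractible summand.
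\end{proof}

Assume (a) and (b), and write $V=U-U'$. Let $C(U)$ be the reduced chain complex of a $G$-CW structure on the one-point compactification of $U$. Put
\[
\cL=C(U)\otimes C(U')^\circ.
\]
This is a complex of permutation lattices. The homology of $\cL(R)$ is one-dimensional, lies in degree $\dim V^R$, and affords $\det V^R$. We have $\dim V=0$. Also $\det V=1$, because $h_Y-h_X$ is even on cyclic $2$-groups. So the homology of $\cL$ is the trivial module $\bZ$ in degree $0$.

\begin{proposition}\label{propTwist}
The complexes $\cA_X\otimes\cL$ and $\cA_Y$ are homotopy equivalent. Consequently $\theta_Y(R)=\theta_X(R)\det V^R$ for tame $R$, and $e_Y=\xi e_X$, where $\xi$ is the element of the Burnside ring with marks $\xi(S)=(-1)^{\dim V^S}$.
\end{proposition}
\begin{proof}
In Steps 1--3 we work over $\bZ_p[G_p]$. Call a permutation lattice tame if its stabilizers are tame.

Step 1. Replace $\cL$ by a minimal complex. We claim that its terms are tame, apart from one summand $\bZ_p$ in degree $0$ when $G_p$ is wild.

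Suppose that $G_p$ is wild. By Lemma \ref{lemMin}, $\cL(G_p)$ has zero differential. So $\cL$ has exactly one trivial summand, and it lies in degree $\dim V^{G_p}=0$. Let $R<G_p$ be a wild stabilizer of largest order, if there is one. The terms of $\cL(R)$ are free over $N_{G_p}(R)/R$, apart from one $\bF$ in degree $0$, and the homology is $\bF$ in degree $0$. Lemma \ref{lemMin}, applied in the highest and lowest degrees, shows that $\cL(R)$ is concentrated in degree $0$. Thus $\cL(R)=\bF$, a contradiction.

Step 2. Let $\cB$ be a minimal complex equivalent to $\cA_X\otimes\cL$. By Step 1 and Lemma \ref{lemTame}, $\cB_1$ is flabby, $\cB_2$ is permutation, and all other terms are tame permutation lattices. For tame $R$, the homology of $\cB(R)$ lies in degree $h_Y(R)\in\{0,1,2\}$. By Lemma \ref{lemMin}, $\cB$ is concentrated in degrees $0,1,2$, and every stabilizer of $\cB_0$ is $Y$-fixed. Hence $\cB$ is admissible, and there is a map $\cB_0\to\bZ_p[Y]$ compatible with the augmentations.

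Step 3. Let $R$ be $Y$-fixed. The same argument shows that a minimal complex equivalent to $\cB|_R$ is concentrated in degree $0$. So $\cB_0^R\to\bZ_p$ is onto. This gives a compatible map $\bZ_p[Y]\to\cB_0$. By Lemma \ref{lemComp} (i), $\cB$ is equivalent to $\cA_Y$.

Step 4. The integers induced on $H_0$ by the chain maps $\cA_X\otimes\cL\to\cA_Y$ over $\bZ G$ form an ideal. By Step 3 and the transfer, it lies in no $p\bZ$. Take a chain map inducing $1$. It is an equivalence over each $\bZ_p[G_p]$ by Lemma \ref{lemComp} (i), hence over $\bZ G$ by (ii). Now take Brauer quotients and Euler characteristics.
\end{proof}

Put $X_{(p)}=X\sqcup\bigsqcup_{\ell\neq p}G/G_\ell$, where $\ell$ runs over primes dividing $|G|$, and put $e_{X,p}=e_{X_{(p)}}$. This class depends only on the $X$-fixed $p$-subgroups. It commutes with restriction and inflation.

\begin{lemma}\label{lemParts}
{\rm (i)} $e_X=\sum_pe_{X,p}$.\\
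{\rm (ii)} For $\beta$ in the Burnside ring, $\beta e_{X,p}$ depends only on the marks of $\beta$ at the subgroups $R\rtimes\langle g\rangle$, with $R$ a $p$-group and $g$ a $p'$-element.\\
{\rm (iii)} If $G_p$ is tame and $\theta_X(G_p)^2=1$, then $e_{X,p}=0$.
\end{lemma}
\begin{proof}
The complex $\widetilde{\cA}_{X_{(p)}}$ is contractible over $G_\ell$ for $\ell\neq p$.

(i) By Lemma \ref{lemComp}, $\widetilde{\cA}_X\to\bigoplus_{p\mid|G|}\widetilde{\cA}_{X_{(p)}}$ is a homotopy equivalence.

(ii) Let $Z,Z'$ be $G$-sets with the same marks at these subgroups. By Conlon's theorem \cite[\S81]{CR}, some map $\bZ[Z]\to\bZ[Z']$ is an isomorphism over $\bZ_p$. Its tensor product with $\widetilde{\cA}_{X_{(p)}}$ is a homotopy equivalence by Lemma \ref{lemComp} (ii).

(iii) We first show that $\theta_X(R)^2=1$ for every $p$-subgroup $R$. Take a counterexample of largest order, and let $R'>R$ be a Sylow $p$-subgroup of $N_G(R)$. The Frattini argument gives
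\[
N_G(R)=\Ker\theta_X(R)\cdot(N_G(R)\cap N_G(R')).
\]
On the second factor $\theta_X(R)=\theta_X(R')$, so $R'$ is a larger counterexample. This proves the claim, and (B3) for $h_{X_{(p)}}$ follows.

On subgroups of $G_p$ we have $h_X(R)=1+\dim(\Lambda^2U)^R-\dim U^R$. Here $U$ is a real plane on which $G_p$ acts trivially, or through the standard action of its cyclic or dihedral quotient. So (B1) and (B2) also hold. Apply Theorem \ref{thBauer}, and then Proposition \ref{propTwist} to a point and $X_{(p)}$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Assume (a), (b) and (c). By Proposition \ref{propTwist} and Lemma \ref{lemParts} (i), it suffices to show that $\xi e_{X,p}=e_{X,p}$. For $S\leq G$, put $\xi_2(S)=(-1)^{\dim V^{S_2}}$. For odd $p$, put $\xi_p(S)=1$ if $\det V^{S_p}$ is trivial on $N_S(S_p)$, and $\xi_p(S)=-1$ otherwise. Then $\xi_p$ agrees with $\xi$ at the subgroups in Lemma \ref{lemParts} (ii).

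We claim that $\xi_p$ lies in the Burnside ring. By the usual congruences \cite[Chapter IV]{tD87}, it suffices to check that $\xi_p$ gives a mark function on $S'/S$ whenever $S\lhd S'$ and $S'/S$ is a $q$-group for a prime $q$. Put $R=S_p$.

If $p=2$, the function is constant for odd $q$. For $q=2$ it comes from the virtual representation $V^R$ of $S'_2/R\simeq S'/S$.

Let $p$ be odd and $q\neq p$, so that $S'=SN_{S'}(R)$. Either the function is constant, or $\det V^R$ defines a subgroup $S''\geq S$ of index $2$ in $S'$ and the function is $[S'/S'']-1$.

Let $p=q$ be odd, and let $R'\geq R$ be a Sylow $p$-subgroup of an intermediate group. By coprime action, $A=N_S(R)/R$ equals $[A,R']C_A(R')$, and $C_A(R')=N_S(R')/R$. The character $\det V^R$ kills $[A,R']$. On $C_A(R')$ it agrees with $\det V^{R'}$, because the nontrivial real irreducible representations of $R'/R$ are of complex type. So the function is constant, and the claim is proved.

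Suppose that $\xi_p(S)\neq1$. Then $R=S_p$ is tame, by (a) and (b) for $p=2$ and by (c) for odd $p$. For odd $p$ we also have $\theta_X(R)\neq\theta_Y(R)$, so $\theta_X(R)^2=1$ by Lemma \ref{lemTheta}. In both cases $\Res_Se_{X,p}=0$ by Lemma \ref{lemParts} (iii).

The groups $S$ with $\Res_Se_{X,p}=0$ are closed under conjugation and passage to subgroups. Hence $\xi_p-1$ is an integral combination of the corresponding $[G/S]$. Therefore $\xi e_{X,p}=\xi_pe_{X,p}=e_{X,p}$.
\end{proof}

\section{Proof of Theorem \ref{thmain2}}\label{seExc}

A group of odd order is $X^\sharp$-fixed if and only if it is $X$-fixed. A $2$-group is $X^\sharp$-fixed if and only if it has an $X$-fixed subgroup of index at most $2$.

Let $X$ be exceptional, and let $D=G_2/N$ be the dihedral group induced on $Z$. Then $Z$ is the regular $D$-set or, if $|D|\geq8$, possibly the vertex set of a regular polygon. The preimages in $G_2$ of all subgroups of order $2$ of $D$ are $X^\sharp$-fixed. No proper subgroup of $D$ meets all classes of involutions, so $X^\sharp$ is not exceptional.

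It remains to prove that $\Delta_X=e_{X,2}-e_{X^\sharp,2}$ is zero. We prove this by induction on $|G|$, assuming that $X$ is exceptional or that $G_2$ is tame. This hypothesis passes to subgroups. If $G_2$ is tame for $X$, it is tame for $X^\sharp$, and Lemma \ref{lemParts} (iii) applies. So let $X$ be exceptional.

Step 1. We reduce to the case where $N=1$ and $G$ is $D$, $A_4$ or $S_4$.

The characteristic function of the solvable subgroups lies in the Burnside ring (Dress's idempotent), and is a combination of the $[G/S]$ with $S$ solvable. It fixes $\Delta_X$ by Lemma \ref{lemParts} (ii). So we may assume that $G$ is solvable. The set $X/O_{2'}(G)$ has the same fixed $2$-subgroups as $X$, so we may assume that $O_{2'}(G)=1$. Then $O=O_2(G)$ contains its centralizer.

The group $N\cap O$ is the intersection of the maximal $X$-fixed subgroups of $O$, hence is normal in $G$. The set $X^{N\cap O}$ has the same fixed $2$-subgroups as $X$, so we may assume that $N\cap O=1$. Then $N$ centralizes $O$, whence $N=1$. Now $O$ is cyclic or dihedral, and $\Aut(O)$ is a $2$-group unless $O\simeq C_2\times C_2$. The reduction follows.

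Step 2. Let $G=D$ act on the vertices $v_i$ of a $2m$-gon, with $m$ even. Then $X^\sharp\equiv Y$, where $Y$ consists of the sides $s_i=\{v_i,v_{i+1}\}$ and the diameters $d_i=\{v_i,v_{i+m}\}$. Define $\partial:\bZ[Y]\to\bZ[X]$ by $\partial\{v,w\}=v+w$. The $m$ elements
\[
s_i+s_{i+m}-d_i-d_{i+1}
\]
lie in $\Ker\partial$ and are permuted by $G$. Together with $s_0,\ldots,s_{m-1}$ and the diameters, they form a basis of $\bZ[Y]$. The latter $2m$ edges form a connected graph with a single cycle, of odd length $m+1$. So $\partial$ maps their span isomorphically onto the lattice of vectors with even sum. Hence $I_Y$ maps onto $I_X$ with permutation kernel, and $\Delta_X=0$. The regular $D$-set is a restriction of such a vertex set for the dihedral group of twice the order, so it is covered too.

Step 3. Let $G=S_4$; the case of $A_4$ follows by restriction. The fixed $2$-subgroups are those of the natural set $X'$ of four points or those of the regular set.

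For $X'$, define $\partial:\bZ[X'^\sharp]\to\bZ[X']$ as above, with $\partial\{v\}=2v$. It maps $I_{X'^\sharp}$ onto $I_{X'}$. Its kernel is isomorphic to the lattice of integral combinations of edges of the complete graph on $X'$ that are cycles modulo $2$. This lattice is generated by the four triangles and the three quadrilaterals, with the single relation that the two sums agree. As $\gcd(4,3)=1$, the relation splits off. So the kernel is stably permutation and $\Delta_{X'}=0$.

Let $X$ be regular. The cone $\cK$ of $\widetilde{\cA}_{X_{(2)}}\to\widetilde{\cA}_{X'_{(2)}}$ is contractible over $O$ and over $G_3$. As a $G_2$-set, $G/G_2$ is the union of a point and $G_2/O$. By Lemma \ref{lemComp} (ii), $\cK\otimes\bZ[G/G_2]\to\cK$ is a homotopy equivalence. The same holds for $X^\sharp\to X'^\sharp$. Hence
\[
\Delta_X-\Delta_{X'}=[G/G_2](\Delta_X-\Delta_{X'})=0
\]
by induction.\qed

\section{Proof of Theorem \ref{thmain1}: necessity}\label{seNec}

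Assume that $T_X\approx T_Y$, and choose $E_X=E_Y=E$. Theorem \ref{thHKO} gives (a). We obtain the other conditions by computing invariants of $E$ once from $X$ and once from $Y$.

For a $p$-subgroup $U$, let $d_X(U)$ be its least orbit length on $X$, and put $c_X(U)=\max_{u\in U}d_X(\langle u\rangle)$. Let $H^1_\omega$ denote the classes that vanish on all cyclic subgroups. We have $H^1(U,I_X)=\bZ/d_X(U)\bZ$. Permutation lattices have zero $H^1$, and their $H^2$ is detected on cyclic subgroups. Therefore
\begin{equation}\label{eqSha}
H^1_\omega(U,E)\simeq H^1_\omega(U,I_X)=c_X(U)\bZ/d_X(U)\bZ.
\end{equation}
On the right, restriction and conjugation are induced by the identity of $\bZ$.

Let $N\lhd S$ be $p$-subgroups with $N$ tame. Put
\[
W=S/N,\qquad M=E(N),\qquad B=P_X(N)=\textstyle\bigoplus_i\bF[S/U_i].
\]
Let $N\leq U\leq S$. For a character $\chi\in H^2(U/N,\bZ)$, write $\bar\chi$ for its image in $H^2(U/N,\bF)$. If $h_X(N)=2$, call $U$ {\it split} when $\Xi_X(U)\to\Xi_X(N)$ is onto.

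\begin{lemma}\label{lemM}
{\rm (i)} Let $h_X(N)=0$, and put $\bar I=\Ker(\bF[X^N]\to\bF)$. There is an extension $0\to B\to M\to\bar I\to0$. Its $i$-th component in $\Ext^1_{U_i/N}(\bar I,\bF)$ is pulled back from
\[
0\to\bF\to\bF[C]\to I_C\otimes\bF\to0,\qquad C=U_i/\Ker\chi_i,
\]
for some $\chi_i\in\Xi_X(U_i)$. The associated class $\eta\in H^2(W,B)$ has components $\bar\chi_i$. For each $\chi\in\Xi_X(U)$, some $U$-map $B\to\bF$ sends $\eta|_U$ to $\bar\chi$.\\
{\rm (ii)} If $h_X(N)=1$, then $M\simeq B\oplus\bF$.\\
{\rm (iii)} If $h_X(N)=2$, then $M=B/\bF v$ for a nonzero $v\in B^W$. The group $U$ is split if and only if it fixes a basis element in the support of $v$.
\end{lemma}
\begin{proof}
Lemma \ref{lemTame} gives the homology of $B\to M\to\bF[X^N]$. The $U$-maps $B\to\bF$ are spanned by orbit sums, so they lift to maps $\lambda\in\Hom_U(P_X,\bZ)$. Part (iii) now follows from the last statement of Lemma \ref{lemTame}.

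Let $\chi$ be the image of $\lambda$ in \eqref{eqXi}, and put $C=U/\Ker\chi$. There is a $U$-map $X\to C$. For a suitable generator $c$ of $C$, the extension $\bZ\to\bZ[C]\xrightarrow{c-1}I_C$ pulls back to the class $\chi$. So $\lambda$ extends to a chain map
\[
\cA_X|_U\to[\bZ\to\bZ[C]\xrightarrow{c-1}\bZ[C]]
\]
inducing $1$ on $H_0$. If $h_X(N)\leq1$, then $N$ acts trivially on $C$. Taking Brauer quotients at $N$ gives (i). In (ii) we have $X^N=\emptyset$, so $M$ maps into $\Ker(c-1)=\bF$. Thus every $U$-map $B\to\bF$ extends to $M$, and $B\to M$ splits.
\end{proof}

Let $Q/N$ have order $p$. Put $\sigma_X(Q)=1$ if $h_X(N)=2$ and $Q$ is split, and $\sigma_X(Q)=h_X(Q)-1$ otherwise. Thus $\sigma_X(Q)=h_X(Q)-1$ unless $Q$ is both split and wild. If $h_X(N)=0$, then $\sigma_X(Q)=1$ exactly when $\Xi_X(Q)\neq0$.

Suppose that $W\simeq C_p\times C_p$, and let $Q$ run over the groups with $N<Q<S$. We shall see that $\dim H^n(W,M)=a(n+1)+b$ for large $n$. Put
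\[
r_Q=\dim H^1(Q/N,M),\qquad \kappa=b-\frac1p\sum_Q(r_Q-a).
\]
These numbers depend only on $M$, and $\kappa=0$ if $M$ is permutation. In particular, $\kappa=0$ if $S$ is tame. If $S$ is not fixed, there are three cases for $X$:
\begin{itemize}
\item[(I)] neither (II) nor (III) holds;
\item[(II)] $h_X(N)=0$ and $\Xi_X(S)\neq0$;
\item[(III)] $h_X(N)=2$ and $S$ is split.
\end{itemize}
In case (III), $M$ is permutation. In case (II), if some $Q$ is fixed, then $S$ is of cyclic type.

\begin{lemma}\label{lemKappa}
{\rm (i)} In case {\rm (I)}, let $j$ be the number of $Q$ with $\sigma_X(Q)\neq0$. Then
\begin{equation}\label{eqKappa}
h_X(N)-1-\sum_Q\sigma_X(Q)=\kappa+j\Bigl(1-\frac2p\Bigr),
\end{equation}
and the right side depends only on $M$. If $p$ is odd, then $p\kappa$ is odd.\\
{\rm (ii)} In case {\rm (II)}, suppose that no $Q$ is fixed. Then $S$ is wild. Either $X|_S\equiv S/N$ and $\kappa=2$, or $\Xi_X(S)=\langle\chi\rangle$ has order $p$ and $\kappa=2-2/p$. In the second case, $\bar\chi$ kills the cohomology in large degrees of each non-permutation indecomposable summand of $M$.
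\end{lemma}
\begin{proof}
Recall that $\dim H^n(W,\bF)=n+1$, that transfers from proper subgroups vanish, and that $H^n(W,\bF)\to\bigoplus_QH^n(Q/N,\bF)$ is onto for large $n$. Let $t$ and $t_Q$ count the summands $\bF$ and $\bF[S/Q]$ of $B\oplus\bF[X^N]$. Let $m$ be the number of $Q$ with $\sigma_X(Q)=1$. We use Lemma \ref{lemM}, with $n$ large.

(i) If $h_X(N)=1$, both sides of \eqref{eqKappa} vanish. If $h_X(N)=2$, the map $H^n(W,\bF)\to H^n(W,B)$ given by $v$ has rank $m$.

If $h_X(N)=0$, then $\dim H^n(W,\bar I)=n+\dim H^n(W,\bF[X^N])$. The connecting map $H^n(W,\bar I)\to H^{n+1}(W,B)$ factors through the sum of the $m$ one-dimensional spaces $H^n(Q/N,\bar I)$ with $\sigma_X(Q)=1$. On $H^{n-1}(W,\bF)$ it is the product with $\eta$, and $\eta|_Q\neq0$ for these $Q$. So it too has rank $m$.

In both cases, the long exact sequences for $W$ and for $Q/N$ give
\[
a=t+1,\qquad b=\sum_Qt_Q+h_X(N)-1-2m,\qquad r_Q-a=pt_Q-2|\sigma_X(Q)|.
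\]
Hence $\kappa=h_X(N)-1-2m+2j/p$. Since $\sum_Q\sigma_X(Q)=2m-j$, this proves \eqref{eqKappa} and the parity claim. For odd $p$, the number $j$ counts the $Q$ with $r_Q\not\equiv a\pmod p$, so it depends only on $M$.

(ii) Here $X^N$ is a free $W$-set. Some $\chi_i$ with $U_i=S$ is nonzero, and $\bar\chi_i$ is not a zero divisor. So the connecting map is injective, and
\[
a=t-1,\qquad b=\sum_Qt_Q+2,\qquad r_Q-a=pt_Q+2-2\sigma_X(Q).
\]
If $|\Xi_X(S)|=p^2$, then $X|_S\equiv S/N$ and all $\sigma_X(Q)$ are $1$. If $\Xi_X(S)=\langle\chi\rangle$ has order $p$, then $\sigma_X(Q)=0$ for $Q=\Ker\chi$ and $\sigma_X(Q)=1$ otherwise. This gives $\kappa$, and $S$ is wild because $\kappa\neq0$.

In the second case each $\chi_i$ is a multiple of $\chi|_{U_i}$. So $\eta$ is the image of $\bar\chi$ under a split injection $\bF\to B$. As $X^N$ is free, $\eta$ determines the extension. Thus $M$ is the sum of a permutation module and a module whose cohomology in large degrees is $H^*(W,\bF)/(\bar\chi)$.
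\end{proof}

For $p=2$ and $h_X(N)=0$, two groups $Q$ with $\sigma_X(Q)=1$ force $\Xi_X(S)\neq0$. Hence
\begin{equation}\label{eqBound}
\kappa\geq-1\quad\text{if $p=2$ and some $Q$ is fixed for $X$ or for $Y$}.
\end{equation}
Call $S/N\simeq C_2\times C_2$ {\it anomalous} if $X|_S\equiv S/N$ and all three groups $Q$ are $Y$-fixed.

\begin{lemma}\label{lemII}
In the situation of Lemma \ref{lemKappa} {\rm (ii)}, either $S/N$ is anomalous, or $h_Y(N)=0$ and $\Xi_Y(S)=\Xi_X(S)$.
\end{lemma}
\begin{proof}
The group $S$ is wild and $M$ is not permutation, so $Y$ is not in case (III).

Suppose that $Y$ is in case (II). The value of $\kappa$ shows that $|\Xi_Y(S)|=|\Xi_X(S)|$. If these groups were generated by independent characters $\chi,\chi'$, then $\bar\chi$ and $\bar\chi'$ would both kill the high cohomology of a non-free summand of $M$. This is impossible, since they form a system of parameters.

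Suppose that $Y$ is in case (I). Since $p\kappa$ is even, $p=2$. If $\kappa=2$, then \eqref{eqKappa} shows that $S/N$ is anomalous. If $\kappa=1$, then either $h_Y(N)=2$ and all $\sigma_Y(Q)$ vanish, or $h_Y(N)=0$ and the $\sigma_Y(Q)$ are $-1,-1,0$. In both cases Lemma \ref{lemM} gives a summand $\bF W/\soc\bF W$ of $M$. Its cohomology is $H^{*+1}(W,\bF)$, which $\bar\chi$ does not kill. This contradicts Lemma \ref{lemKappa} (ii).
\end{proof}

\begin{lemma}\label{lemTau}
Let $W$ be $C_4$ or $Q_8$, with $Q/N=\langle z\rangle$ of order $2$. Put $\tau_X=\sigma_X(Q)+1-h_X(N)\in\{-1,0,1,2\}$. Then $\tau_X\equiv\tau_Y\pmod2$, and $\tau_X=\tau_Y$ if $W\simeq Q_8$.
\end{lemma}
\begin{proof}
For $W\simeq C_4$, we show that $M$ is permutation exactly when $\tau_X$ is even. This is clear if $h_X(N)=1$. If $h_X(N)=2$, an automorphism of $B$ moves $v$ into a smallest summand meeting its support. So $M$ is permutation exactly when $Q$ is split.

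Let $h_X(N)=0$. If $\sigma_X(Q)=1$, then $S$ is tame. If $\sigma_X(Q)=-1$, then either $S$ is tame, or all $\chi_i$ vanish and $M=B\oplus\bar I$ is permutation. If $\sigma_X(Q)=0$, then $X^N$ is free and all $\bar\chi_i$ vanish. So $M=B\oplus\bar I$ has the non-permutation summand $\rad\bF W$.

For $W\simeq Q_8$, the parity of $\tau_X$ is determined by a subgroup $C_4$. It suffices to show that $\tau_X\leq0$ exactly when
\begin{itemize}
\item[$(*)$] $M$ is a sum of copies of $\bF W$, copies of $\bF W/\soc\bF W$, and a module on which $z$ acts trivially.
\end{itemize}
If $h_X(N)=1$, then $(*)$ is clear. If $h_X(N)=2$, then $v$ lies in the free part of $B$ or can be moved into the non-free part, so $(*)$ holds. If $Q$ is fixed, split off the free summands of $B$ and $\bar I$. The remaining $\chi_i$ kill $z$, so $z$ acts trivially on the rest of $M$.

Finally, let $\tau_X\geq1$. Up to free summands, $M$ is an extension $M'$ of $\rad\bF W$ by a module with trivial $z$-action. Over $\langle z\rangle$, the module $\rad\bF W$ is $\bF\oplus\bF[\langle z\rangle]^3$, so $\dim(z-1)M'\leq4$. On the other hand, $\rad\bF W$ needs two generators, and its $z$-fixed vectors lie in $\rad^2\bF W$. So $(*)$ would give $M'$ at least two summands of the first two kinds, and $\dim(z-1)M'\geq6$.
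\end{proof}

\begin{proposition}\label{propAnom}
If there is an anomalous section, then $X$ is exceptional.
\end{proposition}
\begin{proof}
Choose an anomalous section $S/N$ with $|S|$ maximal, and $G_2\geq S$. Steps 1 and 2 show that $S/N$ is self-centralizing in $N_{G_2}(N)/N$. Suppose instead that it lies in an abelian group $A/N$ of order $8$. Then $A$ is wild.

Step 1. Suppose that some $R$ with $N<R\leq A$ is $X$-fixed. Then $A/N=S/N\times R/N$, $d_X(A)=4$ and $c_X(A)=2$. By \eqref{eqSha}, $H^1_\omega(A,E)\to H^1_\omega(S,E)$ is onto. As $c_Y(S)=1$ and $d_Y(S)=2$, this forces $c_Y(A)=1$.

Each $U$ with $R<U<A$ has $c_X(U)=d_X(U)=2$. So $d_Y(U)=c_Y(U)=1$ by \eqref{eqSha}. Then $\kappa=2$ for the section $A/R$, by \eqref{eqKappa} for $Y$. Lemma \ref{lemKappa} for $X$ now gives $X|_A\equiv A/R$. Thus $A/R$ is anomalous, against the maximality of $|S|$.

Step 2. So there is no such $R$. We claim that $X|_A\equiv A/N$. If $A/N\simeq C_4\times C_2$, this holds because elements outside $S$ have their squares in $S\setminus N$. If $A/N\simeq(C_2)^3$, consider a subgroup $U/N\neq S/N$ of order $4$. It contains $Q=U\cap S$, with $\sigma_X(Q)=1$ and $\sigma_Y(Q)=-1$. Case (I) for $X$ would give $\kappa\leq-2$, against \eqref{eqBound}. So $X$ is in case (II) and $U$ is wild, whence $\Xi_Y(U)=0$. By Lemma \ref{lemII}, $U/N$ is anomalous. The claim follows.

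Choose $N<Q<S$ with $A/Q\simeq C_2\times C_2$. For this section $X$ is in case (III), so $\kappa=0$ and $Y$ is in case (I). Let $S,U_1,U_2$ be the intermediate groups. As $\sigma_Y(S)=0$, formula \eqref{eqKappa} lets us assume that $\sigma_Y(U_1)=-1$ and $\sigma_Y(U_2)=0$.

Thus $U_1$ is tame, so $U_1/N$ is cyclic and $A/N\simeq C_4\times C_2$. Then $U_2$ is tame too, hence of polygon type for $Y$. It follows that $c_Y(A)=d_Y(A)=2$. But $c_X(A)=4$ and $d_X(A)=8$, contradicting \eqref{eqSha}.

Step 3. Put $P=N_{G_2}(N)$. By Suzuki's lemma, a $2$-group with a self-centralizing subgroup $C_2\times C_2$ is dihedral or semidihedral \cite[III.14.23, III.11.9]{Hup67}. A subgroup $Q_8$ of $P/N$ would have its centre in $S/N$, giving $\tau_X=2$ and $\tau_Y=0$. So $P/N$ is dihedral by Lemma \ref{lemTau}.

If $P\neq G_2$, an element of $N_{G_2}(P)\setminus P$ conjugates $N$ to another $X$-fixed normal subgroup $N'$ of $P$. Its image in $P/N$ meets the centre nontrivially. Then $N'$ meets $S\setminus N$, which is impossible. Hence $P=G_2$.

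Step 4. If all elements of $G_2$ with a fixed point on $X$ lie in $N$, then $X|_{G_2}\equiv G_2/N$. Otherwise $|G_2/N|\geq8$, and the nontrivial images of these elements form the class of reflections $s$ not meeting $S/N$. The $X$-fixed subgroups then have images of order at most $2$.

Let $z$ be the central involution of $G_2/N$. If the preimage of $\langle s\rangle$ were not $X$-fixed, the section $\langle s,z\rangle$ would be in case (I) for $X$, with values $\sigma_X=0,0,1$. Then $\kappa=-2$, against \eqref{eqBound}. So $X|_{G_2}\equiv(G_2/N)/\langle s\rangle$.
\end{proof}

From now on neither $X$ nor $Y$ is exceptional. Then there is no anomalous section for either order of $X$ and $Y$.

\begin{lemma}\label{lemSplit}
Let $h_X(N)=2$, and let $U/N$ be elementary abelian. If $U$ is wild and split for $X$, then $h_Y(N)=2$ and $U$ is split for $Y$.
\end{lemma}
\begin{proof}
Write $X|_N\equiv N/N_0$. Take $\chi\in\Xi_X(U)$ whose kernel $U_0$ meets $N$ in $N_0$. Then $U/N_0$ is abelian and $U_0/N_0$ is elementary abelian. Let $N_1\geq N_0$ be a maximal $X$-fixed subgroup of $U$. Since $U$ is wild, $N_1$ is a proper subgroup of $U_0$. Pick $u\in U_0\setminus N_1$.

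Let $g\in U$ be any element with $\chi(g)$ of order $p$. Then $g\in NU_0$ and $g^p\in N_0$. The section $\langle N_1,u,g\rangle/N_1$ satisfies the hypothesis of Lemma \ref{lemII}. So $N_1$ is $Y$-fixed, and $g$ has no fixed point on $Y$. Every element outside $U_0$ has such a $g$ as a power. Hence $\chi\in\Xi_Y(U)$ and $Y|_N\equiv N/N_0$.
\end{proof}

\begin{proof}[Proof of {\rm (b)}]
Put $f=h_Y-h_X$. It vanishes on wild subgroups, so in (B1) and (B2) we may assume that $N$ is tame. By Lemma \ref{lemSplit},
\[
f(Q)=\sigma_Y(Q)-\sigma_X(Q)
\]
whenever $Q/N$ has order $p$. Thus Lemma \ref{lemTau} gives (B2).

If $S$ is tame, (B1) holds for $h_X$ and $h_Y$ separately, as in Lemma \ref{lemParts} (iii). Let $S$ be wild. By Lemmas \ref{lemII} and \ref{lemSplit}, $X$ and $Y$ are in the same case, and in cases (II) and (III) $f$ vanishes on the whole section. In case (I), \eqref{eqKappa} gives $f(N)=\sum_Qf(Q)$. This proves (B1).

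Let $p$ be odd. Then $f$ is even on $p$-subgroups by (a). Let $R$ be a tame $p$-subgroup and $g\in N_G(R)$ a $p'$-element. The complexes $\cA_X(R)$ and $\cA_Y(R)$ have the same middle term, and their other terms are permutation modules. By Lemma \ref{lemTame}, the Brauer lifts of $\theta_X(R)$ and $\theta_Y(R)$ differ by a rational-valued function on $\langle g\rangle$. By Galois invariance, these two linear characters are equal or are both rational. Hence
\begin{equation}\label{eqTheta}
\theta_X(R)^2=\theta_Y(R)^2.
\end{equation}
Cyclic $p$-groups are tame. If the image of $N_G(C)$ in $\Aut(C/C^p)$ has order greater than $2$, then \eqref{eqTheta} gives $f(C)=f(C^p)=0$. This proves (B3), and Theorem \ref{thBauer} gives (b).
\end{proof}

\begin{proof}[Proof of {\rm (c)}]
Take any $V$ as in (b). Suppose that $p$ is odd, that $R$ is a wild $p$-subgroup, and that $(\det V^R)(g)=-1$. We may assume that $g$ is a $2$-element. Put $\Gamma=R\rtimes\langle g\rangle$, and let $\epsilon$ be the restriction of $\det V^R$ to $\Gamma$. Let $\cO$ be obtained from $\bZ_p$ by adjoining the $|\langle g\rangle|$-th roots of unity.

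Replace $\cL$ by a minimal complex over $\cO[\Gamma]$. Then $\Ind_R^\Gamma\Res_R\cL$ is a sum of twists of $\cL$ by characters, so $\Res_R\cL$ is minimal too. By Step 1 of Proposition \ref{propTwist}, the terms of $\cL$ are tame over $R$, apart from one summand of rank one in degree $0$. The Brauer quotient at $R$ shows that this summand affords $\epsilon$. Proposition \ref{propTwist} now gives
\begin{equation}\label{eqSign}
E\oplus A\simeq(E\otimes\epsilon)\oplus A'
\end{equation}
over $\cO[\Gamma]$, where $A$ and $A'$ are permutation over $R$. Let $S\leq R$ be a minimal wild subgroup normalized by $g$.

Suppose that $\Xi_X(S)\neq0$. The elements of $S$ with a fixed point on $X$ generate a proper $g$-stable normal subgroup $S_1$. It is tame, and hence fixed. So $X|_S\equiv S/S_1$, and this group is not cyclic. By \eqref{eqSha}, $H^1_\omega(S,E)$ is nonzero and $g$ acts trivially on it. By \eqref{eqSign}, $g$ also acts as $-1$, a contradiction.

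Suppose that $\Xi_X(S)=0$. Let $N$ be the Frattini subgroup of $S$, which is tame, and extend $M=E(N)$ to $\overline{\bF}$. By Lemma \ref{lemM}, the trivial summands of $B$ split off from $M$; let $M'$ be the rest. Take a basis $w_i$ of $W$, and $t_i\in\overline{\bF}$ linearly independent over $\bF$. Every nontrivial transitive permutation module is free over the cyclic group generated by $1+\sum t_i(w_i-1)$. So over this group $M'$ is a free module plus one Jordan block of size $p-1$.

Hence $M$ has exactly one indecomposable $W$-summand $M_1$ of dimension $-1$ modulo $p$, counted with multiplicity. An indecomposable module for $W\rtimes\langle g\rangle$ restricts to a sum of conjugate indecomposable $W$-modules. So $M_1$ is the restriction of a summand over $W\rtimes\langle g\rangle$. By \eqref{eqSign}, this summand is isomorphic to its twist by $\epsilon$. We obtain a $W$-automorphism $\phi$ of $M_1$ with $g\phi g^{-1}=-\phi$. This is impossible, because $\phi$ has a single eigenvalue.

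Thus (c) holds for every $V$ as in (b), and Theorem \ref{thmain1} is proved.
\end{proof}

\section{Proof of Theorem \ref{thmain3} and Theorem \ref{thmain4}}\label{seApp}

\begin{proof}[Proof of Theorem \ref{thmain3}]
For odd $p$, every $p$-subgroup is fixed for $X$, $Y$, $X^\sharp$ and $Y^\sharp$. So (B3) and (c) hold automatically. The other conditions, and the property of being exceptional, depend only on the action of $G_2$. Apply Theorems \ref{thmain1} and \ref{thmain2} to $G$ and to $G_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain4}]
Necessity follows from \eqref{eqTheta} and Lemma \ref{lemTheta}. Conversely, Lemma \ref{lemParts} gives $e_X=\sum_{p\in\pi(X)}e_{X,p}$, and $e_{X,p}$ depends only on $X|_{G_p}$ up to $\equiv$.
\end{proof}

\begin{example}[Degrees $4$ and $6$]
Let $G=A_4$ or $S_4$ act on four points $X$, and let $Y$ be the set of six pairs. Then $X$ is exceptional, and $Y$ has the same fixed $2$-subgroups as $X^\sharp$. Also $e_{X,3}=e_{Y,3}=0$ by Lemma \ref{lemParts} (iii). Hence $T_X\approx T_Y$, and neither torus is retract $k$-rational.
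\end{example}

\begin{example}[Degree $8$]\label{ex8}
Let $G=C_4\wr C_2$ act by monomial matrices on $U=\mathbb{C}^2$. Put $H=\langle\diag(i,1)\rangle$ and $H'=\langle\diag(i,-1)\rangle$, and let $X=G/H$ and $Y=G/H'$.

A subgroup that properly contains $H$ or $H'$ contains $HH'\simeq C_4\times C_2$, and is wild for both sets. On subgroups containing no conjugate of $H$ or $H'$, we have $X\equiv Y$. So (a) holds, and $h_Y-h_X$ is $2$ on the conjugates of $H$, $-2$ on those of $H'$, and $0$ elsewhere. This function is realized by $V=U-U\otimes(\det U)^2$, regarded as a virtual real representation. Thus the non-isomorphic octic fields $L^H$ and $L^{H'}$ have stably birationally equivalent norm one tori, which are not retract $k$-rational.
\end{example}

\begin{example}[Condition (c) cannot be omitted]
Let $G=\bF_3^2\rtimes A$, where $A$ is the group of order $8$ of signed permutation matrices, or its cyclic subgroup of order $4$. Let $X$ be the six affine lines parallel to an axis, and $Y$ the other six affine lines. The only wild subgroup is $G_3$, and $V=\bR[X]-\bR[Y]$ satisfies (b).

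We have $\det V^{G_3}=\alpha\beta$, where $\alpha$ and $\beta$ are the signs of the actions of $A$ on the two axes and on the two diagonals. Hence $T_X\approx T_Y$ if $|A|=4$, and $T_X\not\approx T_Y$ if $|A|=8$.
\end{example}

\end{document}
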